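# A short proof of the heat kernel estimates for Schrödinger operators on parabolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves-McCleary and Saloff-Coste proved two-sided heat kernel estimates for subcritical and critical Schrödinger operators $\Delta+W$ on a class of parabolic manifolds. We give a short proof that treats both cases at once and uses neither gauge theory nor the theory of small perturbations. The potential need only be bounded, rather than vanish at infinity.

## 1. Introduction

Let $(M,\mu)$ be a connected, complete, non-compact weighted manifold. Let $\Delta=\Delta_\mu=-\operatorname{div}_\mu\nabla\ge0$ be its Laplacian, $P_t$ its heat semigroup and $p_t(x,y)$ its heat kernel. Fix $o\in M$ and write
$$|x|=d(o,x),\qquad B_r=B(o,r),\qquad V(x,r)=\mu(B(x,r)),\qquad V(r)=V(o,r),$$
$$H(r)=1+\Big(\int_1^{r^2}\frac{dt}{V(\sqrt t)}\Big)_+,\qquad \widehat H(y)=1+\Big(\int_1^{|y|^2}\frac{dt}{V(y,\sqrt t)}\Big)_+ .$$

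The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. For kernels, $k_t(x,y)\approx K(t,x,y)$ means that there are $c_1,\dots,c_4>0$ with
$$c_1K(t,x,y)\,e^{-c_2d(x,y)^2/t}\le k_t(x,y)\le c_3K(t,x,y)\,e^{-c_4d(x,y)^2/t}\qquad(t>0,\ x,y\in M).$$

We make three assumptions throughout.

* **(HKE)** $p_t(x,y)\approx 1/V(y,\sqrt t)$. By symmetry, $V(x,\sqrt t)$ may be used instead.
* **(RCA)** There is $A\ge2$ such that, for all large $r$, any two points of $\{|x|=r\}$ are joined by a path in $\{r/A\le|x|\le Ar\}$.
* **Parabolicity:** $\int_0^\infty p_t(x,y)\,dt=\infty$ for $x\ne y$. Under (HKE) this says that $H(r)\to\infty$.

Let $W$ be smooth and bounded, and let $p^W_t$ be the heat kernel of $\Delta+W$. Suppose that $\Delta+W\ge0$ on $C_c^\infty(M)$. The operator is *subcritical* if it has a positive Green function, that is, if $\int_0^\infty p_t^W(x,y)\,dt<\infty$ for $x\neq y$. Otherwise it is *critical*.

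**Theorem.** *Let $W\in C^\infty(M)$ be bounded and satisfy*
$$\int_M|W(y)|\,\big(H(|y|)+\widehat H(y)\big)\,d\mu(y)<\infty. \tag{1}$$

*(i) If $\Delta+W$ is subcritical, then every positive solution of $(\Delta+W)u=0$ on $M$ satisfies $u(x)\asymp H(|x|)$, and*
$$p^W_t(x,y)\approx\frac{H(|x|)\,H(|y|)}{\big(H(|y|)+H(\sqrt t)\big)^2\,V(y,\sqrt t)} . \tag{2}$$

*(ii) If $\Delta+W$ is critical, then every such solution satisfies $u\asymp1$, and*
$$p^W_t(x,y)\approx\frac1{V(y,\sqrt t)} . \tag{3}$$

### Previous results

On $\mathbb R^2$, for potentials with faster than quadratic power decay, these estimates follow from Murata's description of the positive solutions [10] and a theorem of Grigor'yan [5, Theorem 10.10]; see [3, §1]. Grigor'yan [5] also treated compactly supported $W\ge0$ on parabolic manifolds, building on his work with Saloff-Coste [7, 8].

For $W$ vanishing at infinity, the Theorem is the main result of Graves-McCleary and Saloff-Coste [3, Theorem 6.4]. Theirs is the only proof I know. Using [7, 8], they pass to a non-parabolic Doob transform of $M$, estimate its Green function, and show that $W$ lies in its Kato class at infinity. They then quote a different perturbation theorem in each case.

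* The subcritical case uses Devyver's theorem [2, Theorem 3.2].
* The critical case uses a 3G inequality and Pinchover's estimate of the ground state of a small perturbation; see [11] and [3, §5].

Dautenhahn and Graves-McCleary [1] recently gave a direct proof of an analogue of the subcritical perturbation theorem on transient graphs.

### What is new

Our proof replaces both perturbation theorems by one observation.

> There is a function $\phi\asymp1$ that solves $(\Delta+W)\phi=0$ *outside a compact set*. If $u$ is any positive solution, then $u/\phi$ is harmonic near infinity for the measure $\phi^2\mu\asymp\mu$. Such a function is comparable either to $1$ or to $H$.

The first alternative gives (3) and the second gives (2). Criticality enters only at the end, when we integrate these estimates in time to see which alternative occurs. The hypothesis that $W\to0$ at infinity is not needed.

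We do not quote the geometric results of [5, 7, 8] either. Lemmas 2 and 3 below are essentially known from those papers, but we prove them directly. One heat semigroup identity replaces the capacity estimates of [7], and one cutoff replaces the stability theorem of [8]. Only the textbook facts of Section 2 are assumed.

Some ingredients are borrowed. The auxiliary operator $\Delta+q$ is used as in [3, 5]. Lemma 1 is the usual chaining argument. Removing the tail of a potential by a Neumann series is a familiar device in the non-parabolic setting [1, 2, 11].

## 2. Standard facts

**(F1)** (Grigor'yan, Saloff-Coste; see [12, Chapter 5].) On a complete weighted manifold, (HKE) is equivalent to the conjunction of volume doubling, $V(x,2r)\lesssim V(x,r)$, and the Poincaré inequality
$$\inf_{c\in\mathbb R}\int_{B(x,r)}|f-c|^2d\mu\lesssim r^2\int_{B(x,\kappa r)}|\nabla f|^2d\mu\qquad(f\text{ locally Lipschitz})$$
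for some $\kappa\ge1$. One may then take $\kappa=1$. These conditions imply the Harnack inequality $\sup_Bu\lesssim\inf_Bu$ for positive harmonic functions on the doubled ball $2B$.

In particular, (HKE) survives multiplication of the measure by a smooth function $\asymp1$. So do our other two assumptions, and $H$ changes only by a bounded factor.

**(F2)** On a parabolic manifold, every positive continuous superharmonic function is constant [4, Theorem 5.1].

**(F3)** Let $W$ be smooth and bounded, with $\Delta+W\ge0$. Then $(\Delta+W)u=0$ has a smooth positive solution on $M$ (Allegretto–Piepenbrink; see [9, Lemma 3.10]). For any such $u$, the Doob transform gives
$$\int|\nabla g|^2u^2\,d\mu=\int\big(|\nabla(ug)|^2+W(ug)^2\big)\,d\mu,\qquad p^W_t(x,y)=u(x)u(y)\,p_t^{u^2\mu}(x,y). \tag{4}$$
Here $g$ is any compactly supported Lipschitz function, and $p_t^{u^2\mu}$ is the heat kernel of $(M,u^2\mu)$.

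**(F4)** Under volume doubling, a solution of the heat equation that is continuous on $[0,T]\times M$ and bounded by a polynomial in $|x|$ is determined by its initial values. This is a special case of [6, Theorem 11.9].

We also note that $H$ is nondecreasing and doubling. Indeed, the substitution $t=4s$ gives $H(2r)\le H(2)+4H(r)\lesssim H(r)$.

## 3. Functions harmonic near infinity

Put $\varepsilon=1/(4A)$, and define the annuli
$$S_r=\{r\le|x|\le2r\},\qquad S_r^*=\{\varepsilon r<|x|<r/\varepsilon\}.$$

**Lemma 1.** *Uniformly over large $r$, positive harmonic functions $u$ on $S_r^*$, and locally Lipschitz functions $f$,*
$$\sup_{S_r}u\lesssim\inf_{S_r}u,\qquad \inf_{c}\int_{S_r}|f-c|^2d\mu\lesssim r^2\int_{S_r^*}|\nabla f|^2d\mu .$$

*Proof.* A minimizing geodesic towards $o$ joins each point of $S_r$ to $\{|x|=r\}$ within $S_r$. By (RCA), $S_r$ therefore lies in one path component $E$ of $\{r/A\le|x|\le Ar\}$.

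Cover $E$ by the balls $D_1,\dots,D_n$ of radius $\varepsilon r$ centred at the points of a maximal $\varepsilon r$-separated subset of $E$. Then $3D_i\subset S_r^*$. By doubling, $n\lesssim1$ and $\mu(D_i)\asymp V(r)$. Since $E$ is connected, any two of the balls are joined by a chain of at most $n$ of them in which consecutive balls meet. The Harnack inequality along such a chain gives the first claim.

Let $f_i$ be the mean of $f$ on $D_i$, and let $I=r^2\int_{S_r^*}|\nabla f|^2d\mu$. If $D_j$ meets $D_i$, then $D_j\subset3D_i$, and the Poincaré inequality on $3D_i$ gives $V(r)|f_i-f_j|^2\lesssim I$. By chaining, $V(r)|f_i-f_1|^2\lesssim I$ for all $i$. With the Poincaré inequality on $D_i$, this gives $\int_{D_i}|f-f_1|^2d\mu\lesssim I$. Sum over $i$. ∎

**Lemma 2.** *Let $u>0$ be smooth on $M$ and harmonic outside a compact set. Then either $u\asymp1$ or $u(x)\asymp H(|x|)$.*

*Proof.* Choose $\rho$ so that $\Delta u=0$ outside $B_\rho$, and let $0<a<\min_{|x|\le\rho}u$. The function $\min(u,a)$ is superharmonic on $M$, hence constant by (F2). Thus $u\ge a$. If $u$ is bounded, then $u\asymp1$.

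Suppose that $u$ is unbounded, and put $m(r)=\max_{|x|\le r}u$. For large $r$ we have $m(r)>m(\rho)$, so by the maximum principle $m(r)$ is attained on $\{|x|=r\}$. Lemma 1 then gives $m(2|x|)\lesssim u(x)$ for large $|x|$, and hence for all $x$. Therefore
$$u(x)\asymp m(|x|),\qquad m(2r)\lesssim m(r). \tag{5}$$
In particular $u\to\infty$ at infinity. It remains to show that $m(r)\asymp H(r)$ for $r\ge1$.

Let $\chi>0$ be a smooth convex function that is constant on $(-\infty,m(\rho)]$ and satisfies $\chi(s)=s$ for large $s$. Then $v=\chi(u)$ equals $u$ outside a compact set, so $v\asymp u$. Since $\chi'(u)\Delta u=0$ everywhere,
$$f:=-\Delta v=\chi''(u)|\nabla u|^2$$
is nonnegative and compactly supported. By (F2), $f\not\equiv0$. We have
$$P_tv=v+\int_0^tP_sf\,ds. \tag{6}$$
Indeed, both sides solve the heat equation with initial value $v$, and both grow at most polynomially by (5) and (HKE), so (F4) applies.

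Evaluate (6) at $o$, with $t=r^2\ge1$. We have $0\le P_sf(o)\le\|f\|_\infty$ for all $s$, and $P_sf(o)\asymp1/V(\sqrt s)$ for $s\ge1$ by (HKE). So the right side is $\asymp H(r)$.

For the left side, (HKE), (5) and doubling give
$$P_{r^2}v(o)\lesssim\sum_{j\ge0}e^{-c4^j}\,\frac{V(2^jr)}{V(r)}\,m(2^jr)\lesssim m(r).$$
Integrating only over a ball $B(z,r)$ with $|z|=2r$ gives $P_{r^2}v(o)\gtrsim m(r)$. Hence $m(r)\asymp H(r)$. ∎

## 4. The weight $H^2$

Fix $q\in C_c^\infty(B_1)$ with $q\ge0$ and $\int q\,d\mu=1$. By (F3) there is $h>0$ with $(\Delta+q)h=0$. It is subharmonic and nonconstant, hence unbounded by (F2). Lemma 2 gives
$$h(x)\asymp H(|x|).$$

**Lemma 3.** *The measure $\nu=h^2\mu$ satisfies (HKE), and*
$$\nu(B(x,r))\asymp\big(H(|x|)+H(r)\big)^2\,V(x,r). \tag{7}$$

*Proof.* On $B(x,r)$ we have $h\lesssim H(|x|+r)$. The reverse bound holds on a ball $B(x',r/8)\subset B(x,r)$: take $x'=x$ if $|x|\ge r/4$, and any $x'$ with $|x'|=r/2$ otherwise. Since $H$ and $\mu$ are doubling, this proves (7), and so $\nu$ is doubling.

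By (F1) it remains to prove the Poincaré inequality for $\nu$. If $r\le|x|/2$, then $h\asymp H(|x|)$ on $B(x,r)$, and the inequality is inherited from $\mu$. If $r>|x|/2$, then $B(x,r)\subset B_{3r}$ and $B_{3r/\varepsilon}\subset B(x,(2+3/\varepsilon)r)$. It therefore suffices to prove
$$\inf_c\int_{B_R}|f-c|^2d\nu\lesssim R^2\int_{B_{R/\varepsilon}}|\nabla f|^2d\nu. \tag{8}$$
We may assume that $R$ is large, because $h\asymp1$ on any fixed ball.

First let $w$ be a Lipschitz function vanishing outside $B_{2R}$, and let $\bar w$ be its $\mu$-mean on $B_{4R}$. Since $w$ vanishes on a ball $B(z,R)\subset B_{4R}$ with $|z|=3R$, doubling gives $V(4R)\,\bar w^2\lesssim\int_{B_{4R}}|w-\bar w|^2d\mu$. The Poincaré inequality for $\mu$ then yields
$$\int w^2d\mu\lesssim R^2\int|\nabla w|^2d\mu .$$

Apply this to $w=hg$, where $g=\eta\,(f-c)$ and $\eta(x)=\min\{1,(2-|x|/R)_+\}$. Because $q\ge0$, the first identity in (4) gives $\int|\nabla(hg)|^2d\mu\le\int|\nabla g|^2d\nu$. Thus
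$$\int_{B_R}|f-c|^2d\nu\le\int(hg)^2d\mu\lesssim R^2\int|\nabla g|^2d\nu\lesssim R^2\int_{B_{2R}}|\nabla f|^2d\nu+\int_{S_R}|f-c|^2d\nu .$$
On $S_R^*$ we have $h\asymp H(R)$. By Lemma 1, for a suitable $c$ the last term is $\lesssim R^2\int_{S_R^*}|\nabla f|^2d\nu$. This proves (8). ∎

## 5. Removing the potential near infinity

The next lemma is the only place where (1) is used. It requires no positivity of $\Delta+W$.

**Lemma 4.** *Let $W$ be smooth and bounded, and satisfy (1). There is a smooth function $\phi$ on $M$ with $\frac12\le\phi\le\frac32$ such that $(\Delta+W)\phi=0$ outside a compact set.*

*Proof.* Let $G$ be the Green operator of $\Delta+q$:
$$GF(x)=\int_0^\infty\!\!\int_Mp^q_t(x,y)F(y)\,d\mu(y)\,dt .$$
The Feynman–Kac formula for the diffusion $X$ with semigroup $P_t$ gives $p_t^q\le p_t$ and
$$Gq(x)=\mathbb E_x\int_0^\infty q(X_t)\,e^{-\int_0^tq(X_s)ds}\,dt\le1. \tag{9}$$

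We claim that for $0<\delta<1$ there is $C_\delta$ such that
$$\int_\delta^\infty p_t^q(x,y)\,dt\le C_\delta\big(H(|y|)+\widehat H(y)\big)\qquad(x\in M,\ |y|\ge2). \tag{10}$$

*Times $t\le|y|^2$.* Use $p^q_t(x,y)\le p_t(x,y)\lesssim1/V(y,\sqrt t)$. The integral of $1/V(y,\sqrt t)$ over $[1,|y|^2]$ is at most $\widehat H(y)$. By doubling, its integral over $[\delta,1]$ is at most $C_\delta$ times its integral over $[1,4]$. So these times contribute at most $C_\delta\widehat H(y)$.

*Times $t\ge|y|^2$.* For $z\in B_1$ we have $d(y,z)\le2\sqrt t$, so $d(x,z)^2\le2d(x,y)^2+8t$. Let $c_2,c_4$ be the constants in the exponents of (HKE) for $\nu$, and put $b=2c_2/c_4$. Comparing the upper and lower Gaussian bounds gives $p^\nu_t(x,y)\lesssim p^\nu_{bt}(x,z)$. By (4),
$$p^q_t(x,y)\lesssim\frac{h(y)}{h(z)}\,p^q_{bt}(x,z)\lesssim H(|y|)\,p^q_{bt}(x,z).$$
Integrate against $q(z)\,d\mu(z)\,dt$ and use (9):
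$$\int_{|y|^2}^\infty p^q_t(x,y)\,dt\lesssim H(|y|)\,Gq(x)\le H(|y|).$$
This proves (10).

Now let $F=(1-\zeta)W$, where $\zeta\in C_c^\infty(M)$, $0\le\zeta\le1$, and $\zeta=1$ on $B_R$ for some $R\ge2$. Since $\int p_t^q(x,y)\,d\mu(y)\le1$, (10) gives
$$\sup_M G|F|\le\delta\|W\|_\infty+C_\delta\int_{|y|\ge R}|W(y)|\big(H(|y|)+\widehat H(y)\big)\,d\mu(y).$$
Choose $\delta$ small and then, by (1), $R$ large, so that the right side is at most $\frac13$.

The operator $Tg=G(Fg)$ then has norm at most $\frac13$ on $L^\infty(M)$. Hence $\phi=\sum_{n\ge0}(-T)^n1$ satisfies
$$\|\phi-1\|_\infty\le\tfrac12,\qquad\phi=1-G(F\phi).$$
Applying $\Delta+q$ gives $(\Delta+q)\phi=q-F\phi$ in the sense of distributions, so $\phi$ is smooth by elliptic regularity. Outside the supports of $q$ and $\zeta$, this equation reads $(\Delta+W)\phi=0$. ∎

## 6. Proof of the Theorem

In both cases $\Delta+W\ge0$, so $(\Delta+W)u=0$ has positive solutions by (F3). Let $u$ be any of them, and take $\phi$ from Lemma 4. Outside a compact set,
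$$\Delta_{\phi^2\mu}(u/\phi)=\phi^{-2}\,(\phi\,\Delta u-u\,\Delta\phi)=0 .$$
By (F1), the manifold $(M,\phi^2\mu)$ satisfies our three assumptions, and its function $H$ is comparable to that of $(M,\mu)$. Lemma 2, applied on this manifold to $u/\phi\asymp u$, leaves two alternatives.

**(a) $u\asymp1$.** Then $u^2\mu\asymp\mu$ satisfies (HKE) by (F1), and (4) gives (3). For fixed $x\ne y$ and $t>1$ we get $p_t^W(x,y)\asymp1/V(\sqrt t)$. This is not integrable, by parabolicity. So $\Delta+W$ is critical.

**(b) $u(x)\asymp H(|x|)$.** Then $u^2\mu\asymp\nu$ satisfies (HKE) by Lemma 3 and (F1), and (4) and (7) give (2). For fixed $x\ne y$ and $t>1$ we get
$$p_t^W(x,y)\asymp\frac1{H(\sqrt t)^2\,V(\sqrt t)}=-\frac d{dt}\,\frac1{H(\sqrt t)},$$
which is integrable. Near $t=0$, the Gaussian factor in (2) and doubling give integrability. So $\Delta+W$ is subcritical.

A subcritical operator must therefore fall under (b), and a critical one under (a). This proves (i) and (ii). ∎
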